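\documentclass{article}
\usepackage{amsmath,amsfonts}

\title{On the Lefschetz properties of \\Garsia--Haiman modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\DD{\Delta}

\begin{document}

\maketitle

\begin{abstract}
The Garsia--Haiman module $A_\mu$ of a partition $\mu$ of $n$ is a graded Gorenstein algebra of dimension $n!$. When $\mu$ is a row or a column it is the cohomology ring of the flag variety, so it satisfies the hard Lefschetz theorem. We show that this theorem does not extend to general $\mu$, even in its weak form, and that its failure is the rule. For almost every partition of $n$, with respect to the uniform measure or to the Plancherel measure, there are at least $cn^{3/2}$ consecutive degrees in which no linear form acts with maximal rank. We also prove that, for any fixed number $m\ge2$ of columns, only finitely many $A_\mu$ have the strong Lefschetz property. The proofs rest on quotients of $A_\mu$, obtained by cutting the diagram in two, whose mean degree can be computed exactly.
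\end{abstract}

\section{Introduction}

\begin{definition}
We identify a partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of $n$ with its set of {\sl cells} $\{(p,q):\ p\ge0,\ 0\le q<\mu_{p+1}\}$, and we denote its conjugate by $\mu'$. We put
\begin{equation}
\eta(\mu)=\sum_i(i-1)\mu_i,\qquad D(\mu)=\eta(\mu)+\eta(\mu').
\end{equation}
\end{definition}
Thus $\mu$ has $\mu'_1$ rows and $\mu_1$ columns, and $\eta(\mu')=\sum_i\binom{\mu_i}{2}$.

We work in the ring $\C[X,Y]$, with $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$. For $Q$ in this ring, $Q(\partial)$ is the corresponding differential operator with constant coefficients.

\begin{definition}
Let $(p_1,q_1),\dots,(p_n,q_n)$ be the cells of $\mu$, in any order, and let
\begin{equation}
\DD_\mu=\det\big(x_r^{p_s}y_r^{q_s}\big)_{1\le r,s\le n}.
\end{equation}
The {\sl Garsia--Haiman module} of $\mu$ is the algebra
\begin{equation}
A_\mu=\C[X,Y]/I_\mu,\qquad I_\mu=\{Q:\ Q(\partial)\DD_\mu=0\}.
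\end{equation}
\end{definition}
The determinant $\DD_\mu$ has degree $\eta(\mu)$ in $X$ and $\eta(\mu')$ in $Y$, so $A_\mu$ is bigraded. We write $A_\mu^d$ for its component of total degree $d$. This algebra is Gorenstein of socle degree $D=D(\mu)$: its top component $A^D_\mu$ is a line, and the products $A^d_\mu\times A^{D-d}_\mu\to A^D_\mu$ are perfect pairings. Exchanging $X$ and $Y$ identifies $A_\mu$ with $A_{\mu'}$.

\begin{definition}
Let $A$ be a graded Gorenstein algebra of socle degree $D$. It has the {\sl weak Lefschetz property} if there is $\ell\in A^1$ such that each map $\ell:A^{d-1}\to A^d$ is injective or surjective. It has the {\sl strong Lefschetz property} if there is $\ell\in A^1$ such that $\ell^{D-2d}:A^d\to A^{D-d}$ is bijective for all $d\le D/2$.
\end{definition}
The strong property implies the weak one. We refer to \cite{book} for the general theory.

The modules $A_\mu$ were introduced in \cite{gh} as a model for the Macdonald polynomials. If $\mu$ is a row or a column, $\DD_\mu$ is the Vandermonde determinant and $A_\mu$ is the coinvariant algebra of the symmetric group. Its strong Lefschetz property is the hard Lefschetz theorem for the flag variety. Stanley used it to prove the Sperner property of the Bruhat order \cite{stanley80}, and the Lefschetz elements were determined in \cite{mnw}. By Haiman's $n!$ theorem \cite{haiman}, every $A_\mu$ shares the other main features of the coinvariant algebra: besides Poincar\'e duality, it carries the regular representation and it is the associated graded ring of a free orbit. One is thus led to ask whether it also shares the Lefschetz property.

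Rhoades and Wilson have raised questions of this kind for other extensions of the coinvariant algebra, which come from anticommuting variables (see \cite{rw1}, after Conjecture 6.5, and \cite{rw2}, Conjecture 6.1). On the other hand, Gorenstein algebras without the weak Lefschetz property have been known since \cite{stanley78}, and many have been built for this purpose from forms in two groups of variables, for instance in \cite{gondim}. For the Garsia--Haiman modules themselves we know of no earlier treatment of the question beyond rows and columns.

We answer it in the negative. The weak Lefschetz property already fails for $\mu=(2,1,1,1)$, and our main result (Theorem \ref{main}) is that it fails for almost all partitions, in a wide range of degrees. In particular almost no $A_\mu$ is the cohomology ring of a smooth projective variety. We do not obtain a full list of the exceptions; squares and staircases, for example, remain undecided.

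Section 2 constructs a family of quotients of $A_\mu$. In Section 3 we compute their mean degree and deduce explicit obstructions to both Lefschetz properties. Section 4 applies these obstructions to large random partitions.

\section{The ``cut'' operators}

\begin{definition}\label{cutdef}
Let $0\le j\le\mu_1$. The {\sl cut} of $\mu$ at $j$ is the pair of partitions $(\nu,\rho)$ given by
\begin{equation}
\nu_i=\min(\mu_i,j),\qquad \rho_i=\mu_i-\nu_i .
\end{equation}
With $k=|\nu|$, the associated {\sl cut operator} is $C_j=\partial y_{k+1}^j\cdots\partial y_n^j$.
\end{definition}
So $\nu$ consists of the first $j$ columns of $\mu$ and $\rho$ of the remaining ones. For the empty partition we agree that $\DD_\emptyset=1$ and $A_\emptyset=\C$. Let $Z'$ be the set of the variables $x_r,y_r$ with $r\le k$, and $Z''$ the set of those with $r>k$.

\begin{prop}\label{cut}
There is a constant $c\ne0$ such that
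\begin{equation}
C_j\,\DD_\mu=c\,\DD_\nu(Z')\,\DD_\rho(Z'').
\end{equation}
\end{prop}

\noindent{\it Proof.}
The variable $y_r$ occurs only in the $r$-th row of the matrix defining $\DD_\mu$, so $C_j$ acts row by row. It leaves the first $k$ rows unchanged. In a row $r>k$, the entry of the cell $(p,q)$ becomes $0$ if $q<j$, and
$$\frac{q!}{(q-j)!}\,x_r^py_r^{q-j}$$
if $q\ge j$. Exactly $k$ cells satisfy $q<j$, namely those of $\nu$. The new matrix is therefore block triangular. Up to the order of the columns and nonzero factors on them, its diagonal blocks are the matrices of $\DD_\nu(Z')$ and $\DD_\rho(Z'')$.

\begin{rem}\rm
Differentiating $\DD_\mu$ in its last variables, in order to confine them to a chosen region of the diagram, is a known device; see \cite{aval}, Section 3.1.
\end{rem}

\begin{definition}
We denote by $A_\mu(X)$ the quotient of $A_\mu$ by the ideal $(y_1,\dots,y_n)$, and by $P_\mu(t)$ its Hilbert series.
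\end{definition}
Since $I_\mu$ is bihomogeneous, we have $A_\mu(X)=\C[X]/(I_\mu\cap\C[X])$. The degree of $P_\mu$ is the $X$-degree of $\DD_\mu$, that is $\eta(\mu)$.

\begin{prop}\label{quot}
For every cut $(\nu,\rho)$ of $\mu$, the algebra $A_\mu$ has a graded quotient with Hilbert series $P_\nu(t)P_{\rho'}(t)$.
\end{prop}

\noindent{\it Proof.}
Let $J$ be the ideal of the polynomials $Q$ such that $Q(\partial)$ annihilates $\DD_\nu(Z')\DD_\rho(Z'')$. It contains $I_\nu$ and $I_\rho$, written in $Z'$ and $Z''$, so $A_\nu\otimes A_\rho$ maps onto $\C[X,Y]/J$. As $Z'$ and $Z''$ are disjoint, the space of derivatives of the product is the tensor product of the spaces of derivatives of its factors. Comparing dimensions, we see that this map is an isomorphism.

Proposition \ref{cut} gives $I_\mu\subseteq J$, hence $A_\nu\otimes A_\rho$ is a quotient of $A_\mu$. We now divide $A_\nu$ by its $y$ variables and $A_\rho$ by its $x$ variables. The result is isomorphic to $A_\nu(X)\otimes A_{\rho'}(X)$.

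\section{The obstruction}

\begin{definition}
Let $b(t)=\sum b_dt^d$ be a nonzero polynomial of degree $T$ with nonnegative coefficients. Its {\sl mean degree} is $b'(1)/b(1)$, and its {\sl lag} is $T-b'(1)/b(1)$. The lag of $P_\mu$ is denoted by $\omega(\mu)$.
\end{definition}
The lag is nonnegative, and the lag of a product is the sum of the lags of its factors.

\subsection{About linear forms}

It is a standard observation that the surjectivity of a multiplication map passes to quotients (see \cite{book}). We use it in the following averaged form.

\begin{prop}\label{linear}
Let $A$ be a graded Gorenstein algebra of socle degree $D$, generated in degree $1$. Let $B$ be a nonzero graded quotient of $A$, whose Hilbert series has degree $T$ and lag $\omega$.
\begin{enumerate}
\item[(a)] If $\max(d,D+1-d)\le T-2\omega$, then for every $\ell\in A^1$ the map $\ell:A^{d-1}\to A^d$ is neither injective nor surjective.
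\item[(b)] If $T<D$ and $A$ has the strong Lefschetz property, then $T-\omega<D/2$.
\end{enumerate}
\end{prop}

\noindent{\it Proof.}
Write $b_i=\dim B^i$. We first show that
\begin{equation}\label{notonto}
\ell A^{d-1}\ne A^d\qquad\hbox{for }1\le d\le T-2\omega .
\end{equation}
Suppose that $\ell A^{d-1}=A^d$ for such a $d$. The algebra $A/\ell A$ is generated in degree $1$ and vanishes in degree $d$, so it vanishes in all higher degrees. The same is then true of $B/\ell B$, whence
\begin{equation}\label{decr}
b_{d-1}\ge b_d\ge\cdots\ge b_T .
\end{equation}
Put $g=(d-1+T)/2$ and consider the sum $\sum_i(i-g)b_i$. Its terms with $i<d-1$ are nonpositive. The other terms are matched by the reflection $i\mapsto 2g-i$, and each pair has a nonpositive sum by (\ref{decr}). Thus the mean degree $T-\omega$ is at most $g$. This means $d\ge T-2\omega+1$, a contradiction, and (\ref{notonto}) is proved.

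Now let $d$ be as in (a). Since $T\le D$, both $d$ and $D+1-d$ lie in the range of (\ref{notonto}). So neither $\ell:A^{d-1}\to A^d$ nor $\ell:A^{D-d}\to A^{D+1-d}$ is surjective. The second map is the transpose of the first for the Gorenstein pairing, and (a) follows.

Under the hypotheses of (b), some $\ell$ gives surjections $\ell^{D-2i}:B^i\to B^{D-i}$ for all $i\le D/2$. Hence $b_i\ge b_{D-i}$ for these $i$, and the inequality is strict for $i=0$ because $b_0=1$ and $b_D=0$. Matching $i$ with $D-i$, we get $\sum_i(i-D/2)b_i<0$.

\subsection{Words and mean degrees}

The coefficients of $\DD_\mu$, viewed as a polynomial in $Y$, are the Garnir polynomials of shape $\mu$, that is the products of Vandermonde determinants over the columns of a tableau. By \cite{bg}, the algebra $A_\mu(X)$ is therefore the ring studied by Garsia and Procesi. We only need the recursion for its Hilbert series.

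\begin{prop}[\cite{bg}, \cite{gp}]\label{rec}
We have $P_\emptyset=1$ and, for $\mu\ne\emptyset$,
\begin{equation}\label{receq}
P_\mu(t)=\sum_{i=1}^{\mu'_1}t^{i-1}P_{\mu^{(i)}}(t),
\end{equation}
where $\mu^{(i)}$ is obtained by subtracting $1$ from $\mu_i$ and sorting the parts.
\end{prop}

\begin{rem}\label{small}\rm
This is enough for a first counterexample. For $\mu=(2,1,1,1)$ the recursion gives
$$P_\mu(t)=1+4t+9t^2+15t^3+16t^4+11t^5+4t^6 .$$
Here $D(\mu)=7$, so $A^3_\mu$ and $A^4_\mu$ have the same dimension, and a map $\ell:A_\mu^3\to A_\mu^4$ of maximal rank would be surjective. In the quotient $A_\mu(X)$ it would send a space of dimension $15$ onto a space of dimension $16$. Hence $A_{(2,1,1,1)}$ does not have the weak Lefschetz property.
\end{rem}

For large $\mu$ it is hard to compare individual coefficients of $P_\mu$. Its lag, however, is a sum over the pairs of rows.

\begin{prop}\label{pairs}
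For every partition $\mu$,
\begin{equation}\label{additive}
\omega(\mu)=\sum_{1\le i<k\le\mu'_1}\omega(\mu_i,\mu_k),
\end{equation}
and for $a\ge b\ge1$,
\begin{equation}\label{tworows}
\omega(a,b)=\binom{a+b}{b}^{-1}\,\sum_{d=0}^{b-1}\binom{a+b}{d}.
\end{equation}
\end{prop}

\noindent{\it Proof.}
We unfold (\ref{receq}) into a statistic on words, of the kind used to count the cells of Springer fibers \cite{fresse}. Let $w=w_1\cdots w_n$ be a word in the positive integers. We say that a letter $u\ne w_r$ {\sl leads} at the position $r$ if, in the prefix $w_1\cdots w_r$, either $u$ occurs more often than $w_r$, or they occur equally often and $u<w_r$. Let $s(w)$ be the number of pairs $(u,r)$ such that $u$ leads at $r$.

For a finite sequence $\alpha$ of nonnegative integers, let $W(\alpha)$ be the set of words in which each letter $u$ occurs $\alpha_u$ times. We claim that, if $\alpha$ is a rearrangement of $\mu$ padded with zeros,
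\begin{equation}\label{words}
\sum_{w\in W(\alpha)}t^{s(w)}=P_\mu(t).
\end{equation}
Indeed, list the letters by decreasing multiplicity, and by increasing value in case of a tie. If $w_n$ is the $i$-th letter of this list, exactly $i-1$ letters lead at the position $n$, and the content of $w_1\cdots w_{n-1}$ is a rearrangement of $\mu^{(i)}$. So (\ref{words}) follows from (\ref{receq}) by induction on $n$.

Thus the mean degree of $P_\mu$ is the mean of $s$ on $W(\mu)$. For $i<k$, let $w^{ik}$ be the subword of $w$ formed by the letters $i$ and $k$. Whether one of these letters leads at a position occupied by the other depends only on $w^{ik}$. Hence
$$s(w)=\sum_{i<k}s(w^{ik}).$$
When $w$ is uniform in $W(\mu)$, the subword $w^{ik}$ is uniform among the words with $\mu_i$ letters $i$ and $\mu_k$ letters $k$. By (\ref{words}) the mean of $s(w^{ik})$ is the mean degree of $P_{(\mu_i,\mu_k)}$, which is $\mu_k-\omega(\mu_i,\mu_k)$. Since $\eta(\mu)=\sum_{i<k}\mu_k$, we obtain (\ref{additive}).

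For two rows we have the classical formula
\begin{equation}\label{ballot}
P_{(a,b)}(t)=\sum_{d=0}^b\left[\binom{a+b}{d}-\binom{a+b}{d-1}\right]t^d .
\end{equation}
It follows from (\ref{receq}) by induction and Pascal's rule, using $\binom{2a-1}{a}=\binom{2a-1}{a-1}$ when $a=b$. For $d\le b$, the coefficients of degree at most $d$ in (\ref{ballot}) add up to $\binom{a+b}{d}$. When we sum these partial sums over $d<b$, the coefficient of $t^e$ is counted $b-e$ times. Dividing by $P_{(a,b)}(1)=\binom{a+b}{b}$ gives (\ref{tworows}).

\subsection{Estimates}

\begin{lem}\label{est}
For $a\ge b\ge1$ we have $\omega(a,b)\le\sqrt b-\frac12$. Moreover $\omega(1,1)=\frac12$, and
\begin{equation}\label{third}
b-2\,\omega(a,b)\ge\frac13\qquad\hbox{if }a\ge2 .
\end{equation}
\end{lem}

\noindent{\it Proof.}
The term $d=b-e$ of (\ref{tworows}) equals $\prod_{i=1}^e\frac{b+1-i}{a+i}$, which decreases with $a$. Therefore
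$$2\,\omega(a,b)\le2\,\omega(b,b)=u_b-1,\qquad\hbox{where }u_b=4^b\Big/\binom{2b}{b}.$$
We have $u_1=2$ and $u_{b+1}/u_b=(2b+2)/(2b+1)\le\sqrt{(b+1)/b}$. So $u_b\le2\sqrt b$, which proves the first bound.

If $b=1$, then $\omega(a,1)=1/(a+1)$; this gives $\omega(1,1)$ and (\ref{third}). If $b=2$, then $b-2\omega(a,b)\ge3-u_2=1/3$. If $b\ge3$, then $b-2\omega(a,b)\ge(\sqrt b-1)^2>1/3$.

\subsection{Conclusion}

By Proposition \ref{quot}, each cut provides a quotient whose Hilbert series has degree $\eta(\nu)+\eta(\rho')$ and lag $\omega(\nu)+\omega(\rho')$. Proposition \ref{linear}(a) then gives the following criterion.

\begin{thm}\label{weak}
Let $(\nu,\rho)$ be a cut of $\mu$ and put
\begin{equation}\label{Kdef}
K=\eta(\nu)+\eta(\rho')-2\,\omega(\nu)-2\,\omega(\rho'),
\end{equation}
where $\omega$ is given by Proposition \ref{pairs}. For every linear form $\ell$ and every integer $d$ with $D(\mu)+1-K\le d\le K$, the map $\ell:A_\mu^{d-1}\to A_\mu^d$ is neither injective nor surjective. In particular, if $K\ge D(\mu)/2+1$, then $A_\mu$ does not have the weak Lefschetz property.
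\end{thm}

\begin{rem}\rm
Let $\mu$ be a rectangle with $k$ rows and $m$ columns, and take $\nu=\mu$, $\rho=\emptyset$. Lemma \ref{est} gives
$$K-\frac{D(\mu)}2\ge\frac{mk(k-m)}4-k(k-1)\sqrt m .$$
If $m/k\le1-4/\sqrt m$, the right-hand side is at least $k\sqrt m\ge1$. So, apart from rectangles with a short side, the weak Lefschetz property can hold only for those which are close to a square.
\end{rem}

Thin diagrams are handled by the second part of Proposition \ref{linear}.

\begin{thm}\label{strong}
Let $\mu$ have $k$ rows and $m\ge2$ columns. If $A_\mu$ has the strong Lefschetz property, then
\begin{equation}
k\le3m(m-1).
\end{equation}
Hence for each $m\ge2$ only finitely many partitions with $m$ columns, or with $m$ rows, have this property.
\end{thm}

\noindent{\it Proof.}
We apply Proposition \ref{linear}(b) to $B=A_\mu(X)$. Here $T=\eta(\mu)<D(\mu)$ because $m\ge2$. We get $\eta(\mu)-2\omega(\mu)<\eta(\mu')$, which by (\ref{additive}) reads
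\begin{equation}\label{necessary}
\sum_{1\le i<l\le k}\big(\mu_l-2\,\omega(\mu_i,\mu_l)\big)<\sum_i\binom{\mu_i}{2}.
\end{equation}
Let $r\ge1$ be the number of rows of length at least $2$. There are $r(2k-r-1)/2$ pairs $i<l$ with $i\le r$. By Lemma \ref{est} each of them contributes at least $1/3$ to the left-hand side, and the other pairs contribute $0$. The right-hand side is at most $r\binom m2$. Therefore
\begin{equation}\label{sharper}
2k-r-1<3m(m-1).
\end{equation}
Since $r\le k$, this implies $k\le3m(m-1)$. The statement on rows follows from $A_\mu\cong A_{\mu'}$.

\begin{rem}\rm
With $m=2$ and $r=1$, inequality (\ref{sharper}) forces $k\le3$. So the strong Lefschetz property fails for $(2,1^{n-2})$ and $(n-1,1)$ for every $n\ge5$.
\end{rem}

\section{Case of large partitions}

\begin{definition}
The {\sl uniform measure} gives the same probability to all the partitions of $n$. The {\sl Plancherel measure} gives to $\mu$ the probability $(f^\mu)^2/n!$, where $f^\mu$ is the number of standard tableaux of shape $\mu$.
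\end{definition}
Both measures are invariant under conjugation.

\begin{thm}\label{main}
There is a constant $c>0$ with the following property. Let $\mu$ be a random partition of $n$, for the uniform measure or for the Plancherel measure. With probability tending to $1$ as $n\to\infty$, there are at least $cn^{3/2}$ consecutive integers $d$ such that, for every linear form $\ell$, the map
$$\ell:A_\mu^{d-1}\longrightarrow A_\mu^d$$
is neither injective nor surjective. In particular the probability that $A_\mu$ has the weak Lefschetz property tends to $0$.
\end{thm}

We first give a deterministic condition on the two ends of the diagram, and then check that random diagrams satisfy it.

\subsection{Choice of the cut}

For a nearly self-conjugate diagram $\eta(\mu)$ is close to $D(\mu)/2$, so the quotient $A_\mu(X)$ hardly reaches beyond the middle degree. We gain degrees by cutting off a piece $\rho$ which is much wider than it is high, and keeping the $y$ variables on that piece.

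\begin{prop}\label{ends}
Let $N=\max(\mu_1,\mu'_1)$, and suppose that an integer $h\ge1$ satisfies
\begin{equation}\label{hyp}
\mu_h-\mu_{2h}\ge4h,\qquad\mu'_h-\mu'_{2h}\ge4h,\qquad h^3\ge2N^{5/2}.
\end{equation}
Then there are at least $h^3$ consecutive integers $d$ for which no linear form gives an injective or surjective map $A_\mu^{d-1}\to A_\mu^d$.
\end{prop}

\noindent{\it Proof.}
The hypotheses and the conclusion are unchanged by conjugation. We may thus assume that $\eta(\mu)\ge\eta(\mu')$, that is $\eta(\mu)\ge D/2$ with $D=D(\mu)$. Let $(\nu,\rho)$ be the cut of $\mu$ at $j=\mu_{2h}$. Then $\rho_i=0$ for $i\ge2h$, and
\begin{equation}
\eta(\rho')-\eta(\rho)=\sum_{i<2h}\frac{\rho_i(\rho_i-2i+1)}2 .
\end{equation}
For $i\le h$ we have $\rho_i\ge4h$, so the $i$-th term is at least $4h^2$. For $h<i<2h$ it is at least $-(2i-1)^2/8\ge-2h^2$. The sum is therefore at least $2h^3$. As $\eta(\mu)=\eta(\nu)+\eta(\rho)$, we obtain
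\begin{equation}\label{gain}
\eta(\nu)+\eta(\rho')=\eta(\mu)+\eta(\rho')-\eta(\rho)\ge\frac D2+2h^3 .
\end{equation}

Each of $\nu$ and $\rho'$ has at most $N$ parts, all at most $N$. By Proposition \ref{pairs} and Lemma \ref{est}, their lags are at most $\binom N2\sqrt N\le N^{5/2}/2$. Hence
\begin{equation}\label{loss}
2\,\omega(\nu)+2\,\omega(\rho')\le2N^{5/2}\le h^3 .
\end{equation}
From (\ref{gain}) and (\ref{loss}), the number $K$ of (\ref{Kdef}) is at least $D/2+h^3$. Theorem \ref{weak} then applies to all the integers $d$ with $D/2+1-h^3\le d\le D/2+h^3$, and there are at least $2h^3-1\ge h^3$ of them.

\subsection{Limit shapes}

We use the following classical results. For the uniform measure they are due to Vershik \cite{vershik} and to Erd\H{o}s and Lehner \cite{el}; for the Plancherel measure, to Logan and Shepp \cite{ls} and to Vershik and Kerov \cite{vk}.

\begin{prop}\label{shape}
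For each of the two measures, the probability that $\mu_1\le\sqrt n\,\log n$ tends to $1$, and for every fixed $u\in(0,1]$ the ratio $\mu_{\lceil u\sqrt n\rceil}/\sqrt n$ converges in probability to a number $f(u)$. For the uniform measure,
\begin{equation}\label{unif}
f(u)=-\frac1\gamma\log\big(1-e^{-\gamma u}\big),\qquad\gamma=\frac\pi{\sqrt6}.
\end{equation}
For the Plancherel measure, $f$ is given parametrically by
\begin{equation}\label{planch}
u=\frac2\pi(\sin\theta-\theta\cos\theta),\qquad f(u)=u+2\cos\theta,\qquad0\le\theta\le\pi .
\end{equation}
\end{prop}

\begin{lem}\label{steep}
There is $u\in(0,1/2]$ such that $f(u)-f(2u)>4u$ for both measures.
\end{lem}

\noindent{\it Proof.}
We show that $(f(u)-f(2u))/u$ tends to infinity as $u\to0$. In the case (\ref{unif}), we have $f(u)-f(2u)=\gamma^{-1}\log(1+e^{-\gamma u})$, which tends to $\gamma^{-1}\log2$. In the case (\ref{planch}), we have $u\sim2\theta^3/(3\pi)$ and $2-f(u)\sim\theta^2$ as $\theta\to0$. Hence $f(u)-f(2u)\sim(2^{2/3}-1)(3\pi u/2)^{2/3}$.

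\vskip 0.2 cm

We can now prove Theorem \ref{main}. Fix $u$ as in Lemma \ref{steep} and let $h=\lceil u\sqrt n\rceil$. Since $2h\ge\lceil2u\sqrt n\rceil$, we have
$$\mu_h-\mu_{2h}\ge\mu_{\lceil u\sqrt n\rceil}-\mu_{\lceil2u\sqrt n\rceil}.$$
By Proposition \ref{shape}, the right-hand side divided by $\sqrt n$ converges in probability to $f(u)-f(2u)>4u$, whereas $4h/\sqrt n$ tends to $4u$. So the first condition of (\ref{hyp}) holds with probability tending to $1$. The second one follows by invariance under conjugation.

For the same reason $N\le\sqrt n\,\log n$ with probability tending to $1$. In that case, for $n$ large,
$$2N^{5/2}\le2n^{5/4}(\log n)^{5/2}\le u^3n^{3/2}\le h^3,$$
which is the third condition. Proposition \ref{ends} now gives Theorem \ref{main} with $c=u^3$.

\begin{rem}\rm
We always have $D(\mu)\le nN$, and for the Plancherel measure $N/\sqrt n$ converges in probability to $2$ \cite{vk}. For this measure the maximal rank condition thus fails in a positive proportion of all the degrees of $A_\mu$.
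\end{rem}

\begin{rem}\rm
By the hard Lefschetz theorem, the even cohomology ring of a connected compact K\"ahler manifold, graded by half the degree, has the strong Lefschetz property. None of the algebras $A_\mu$ excluded by Remark \ref{small} and Theorems \ref{weak}, \ref{strong} and \ref{main} is therefore isomorphic, as a graded algebra, to such a ring.
\end{rem}

\begin{rem}\rm
If $\mu$ is a square or a staircase, every cut satisfies $\eta(\rho')\le\eta(\rho)$, so the quotients of Section 2 vanish above the middle degree and give no obstruction. We do not know whether these two families have the Lefschetz properties.
\end{rem}

\end{document}
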